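\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Ed}{\mathbf{Ed}}
\newcommand{\Sel}{\mathbf{Sel}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Closed null sets, submeasures and Tukey types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartoszy\'nski and Shelah proved that the $\sigma$-ideal generated by closed measure zero sets has the additivity and cofinality of the meager ideal. We extend their theorem to all Maharam submeasures. We prove that the two ideals are Tukey equivalent whenever $\bb\le\cov(\M)$, but never by Borel maps. For Lebesgue measure we determine the exact Borel Tukey type.
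\end{abstract}

\section{Introduction}

Write $\mu$ for the product measure on $2^\omega$ and $\M$ for the meager ideal. A \emph{Maharam submeasure} is a monotone, subadditive, real-valued function $\nu$ on the Borel subsets of $2^\omega$ such that $\nu(B_n)\to0$ whenever the sets $B_n$ decrease to $\emptyset$. We always assume that $\nu(2^\omega)>0$ and that $\nu$ vanishes on points. Atomless probability measures are examples, and Talagrand \cite{Ta} constructed an example that is not equivalent to any measure. Let $\N_\nu$ be the ideal of $\nu$-null sets and $\E_\nu$ the $\sigma$-ideal generated by the closed ones. We omit the subscript when $\nu=\mu$.

A \emph{relational system} $\mathbf A$ consists of a set of challenges, a set of responses, and a relation saying when a response answers a challenge. Define:
\begin{enumerate}
\item $\bb(\mathbf A)$ is the least size of a set of challenges with no common answer.
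\item $\dd(\mathbf A)$ is the least size of a set of responses containing an answer to every challenge.
\item $\mathbf A\preceq\mathbf B$ if there is a \emph{Tukey connection}: a map $\varphi$ from challenges of $\mathbf A$ to those of $\mathbf B$, and a map $\psi$ from responses of $\mathbf B$ to those of $\mathbf A$, such that $\psi(r)$ answers $a$ whenever $r$ answers $\varphi(a)$.
\end{enumerate}
If $\mathbf A\preceq\mathbf B$, then $\bb(\mathbf B)\le\bb(\mathbf A)$ and $\dd(\mathbf A)\le\dd(\mathbf B)$. We write $\mathbf A\equiv\mathbf B$ if there are connections both ways. Products are defined coordinatewise.

For ideals $\mathcal I\subseteq\mathcal J$, the system $(\mathcal I,\mathcal J)$ has challenges in $\mathcal I$, responses in $\mathcal J$, and the relation $\subseteq$. Its two cardinals are $\add(\mathcal I,\mathcal J)$ and $\cof(\mathcal I,\mathcal J)$. We abbreviate $(\mathcal I,\mathcal I)$ to $\mathcal I$, and order $\omega^\omega$ by $\le^*$. Two further systems have challenges $x\in\omega^\omega$:
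\begin{itemize}
\item[$\Ed$:] $g\in\omega^\omega$ answers $x$ if $\exists^\infty m\ x(m)=g(m)$;
\item[$\Ed^+$:] $(g,h)\in\omega^\omega\times\omega^\omega$ answers $x$ if $\forall^\infty n\ \exists m\in[n,h(n))\ x(m)=g(m)$.
\end{itemize}

The main theorem of \cite{BS} says that
\begin{gather*}
\add(\E,\N)=\cov(\M),\qquad \cof(\E,\N)=\non(\M),\\
\add(\E)=\add(\M),\qquad \cof(\E)=\cof(\M).
\end{gather*}
Its proof uses the independence of coordinates under $\mu$. It also makes several successive choices depending on the family under consideration, so it gives no Tukey connection. We strengthen the theorem as follows.

In Section 3 we show that $(\E,\N)\equiv\Ed$ and $\E\equiv\Ed^+$ by Borel maps. In Section 4 we prove all four equalities for every Maharam submeasure $\nu$. We also prove there that $\E_\nu\equiv\M$ whenever $\bb\le\cov(\M)$. In Section 5 we show that such an equivalence is never Borel. We have not been able to decide whether $\E\equiv\M$ holds without the hypothesis $\bb\le\cov(\M)$.

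Fremlin \cite{Fr} studied the Tukey order of compact null sets, and the easy direction $\E\preceq\M$ parallels his comparison of them with compact nowhere dense sets. Our counting of independent sets in Section 3 descends from \cite{BS}. Related results are Pawlikowski's characterization of strong measure zero by translates of closed null sets \cite{Pa}, and the computability-theoretic analogues in \cite{GM,BBNN}. Bounded versions of $\Ed^+$ occur in the study of meager-additive sets \cite{CMR}. The selectors of Section 2 are modelled on the ideal $\mathcal{ED}_{fin}$ of \cite{HMM}.

A Maharam submeasure is countably subadditive and tends to $0$ on every disjoint sequence. For every Borel set $B$ and $\delta>0$ there are a closed $F$ and an open $U$ with $F\subseteq B\subseteq U$ and $\nu(U\setminus F)<\delta$. These facts are proved as for measures.

We code members of $\M$ by sequences of compact nowhere dense sets, and members of $\E_\nu$ by sequences of compact null sets; in both cases the coded set is the union. Members of $\N$ are coded as intersections of open sets $U_n$ with $\mu(U_n)\le2^{-n}$. A map is called Borel if it is Borel on codes. A partial function $\sigma$ \emph{meets} $x$ if $\sigma(m)=x(m)$ for some $m$.

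The following published results will be used.

\begin{theorem}[see \cite{Mi,Ba,BJ}]\label{classical}\leavevmode
\begin{enumerate}
\item $\add(\M)=\min\{\bb,\cov(\M)\}$ and $\cof(\M)=\max\{\dd,\non(\M)\}$.
\item $\bb(\Ed)=\cov(\M)$ and $\dd(\Ed)=\non(\M)$.
\item For $y\in2^\omega$ and a partition $\Pi$ of $\omega$ into finite intervals, the set
\[
M(y,\Pi)=\{z\in 2^\omega:\forall^\infty I\in\Pi\ \ z\rest I\ne y\rest I\}
\]
is meager, and every meager set is contained in one of this form.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kalton, Roberts \cite{KR}]\label{KR}
Let $\nu$ be a submeasure on an algebra of sets. Suppose that for each $\delta>0$ there is $N$ such that among any $N$ disjoint sets one has submeasure less than $\delta$. Then there is a finite, nonnegative, finitely additive measure $\lambda$ such that $\lambda(B_n)\to0$ if and only if $\nu(B_n)\to0$.
\end{theorem}

\begin{theorem}[Fremlin \cite{Fr}; Solecki, Todorcevic \cite{ST}]\label{ST}
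The compact nowhere dense subsets of $2^\omega$, ordered by inclusion, are not Tukey reducible to the compact $\mu$-null sets.
\end{theorem}

Indeed, by \cite{Fr} the latter order is reducible to the ideal of sets of density zero, and by \cite{ST} the former is not.

\section{Combinatorics}

This section involves no measure. We introduce weaker forms of $\Ed$ and $\Ed^+$ and compare them with the meager ideal.

Let $\Delta=\{(k,i)\in\omega^2:i\le k\}$. A \emph{selector} is a finite subset of $\Delta$ containing at most one pair with each first coordinate. In the next two systems the challenges are functions $\zeta\in\Delta^\omega$, and $s$ ranges over sequences of selectors:
\begin{itemize}
\item[$\Sel$:] $s$ answers $\zeta$ if $\exists^\infty m\ \zeta(m)\in s(m)$;
\item[$\Sel^+$:] $(s,h)$ answers $\zeta$ if $\forall^\infty n\ \exists m\in[n,h(n))\ \zeta(m)\in s(m)$.
\end{itemize}
One-element selectors show that $\Sel\preceq\Ed$ and $\Sel^+\preceq\Ed^+$. Let $s^*(m)$ be the largest first coordinate occurring in $s(m)$, or $0$ if $s(m)$ is empty.

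Call $F\in\omega^\omega$ \emph{increasing} if it is strictly increasing and $F(0)>0$. Fix an unbounded family $\mathcal F$ of increasing functions with $|\mathcal F|=\bb$.

\begin{lemma}\label{merge}
Let $p$ range over a countable set. Suppose that $\sigma_{p,n}$ are finite partial functions from $\omega$ to a countable set $Z$, with $\dom\sigma_{p,n}\subseteq[n,\infty)$. Then there are $g\in Z^\omega$ and $h\in\omega^\omega$ such that for each $p$ and almost all $n$ there is $n'$ with
\[
\sigma_{p,n'}\subseteq g\quad\text{and}\quad\dom\sigma_{p,n'}\subseteq[n,h(n)).
\]
\end{lemma}
\begin{proof}
We may assume that $p$ ranges over $\omega$. Run through the pairs $(p,n)$ with $p\le n$. For each, choose $\sigma_{p,n'}$ with $n'\ge n$ and $n'$ above all the domains chosen so far. Let $g$ extend the chosen functions, and let $h(n)$ exceed the domains chosen for the pairs $(p,n)$.
\end{proof}

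Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$ with $\langle m,a\rangle\ge m$. For $x\in\omega^\omega$ put $x^\dagger(a)=\max_{m\le a}x(\langle m,a\rangle)$.

\begin{lemma}\label{fit}
Let $F$ be increasing. One can assign $\zeta_{x,F}\in\Delta^\omega$ to each $x$ with $F\not\le^*x^\dagger$, and a function $g_{s,F}$ to each $s$, so that:
\begin{enumerate}
\item if $s$ answers $\zeta_{x,F}$ in $\Sel$, then $g_{s,F}$ answers $x$ in $\Ed$;
\item if $(s,h)$ answers $\zeta_{x,F}$ in $\Sel^+$, then $(g_{s,F},h')$ answers $x$ in $\Ed^+$, where $h'$ depends only on $s,h,F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $m$ there is $a$ with $x(\langle m,a\rangle)\le F(a)$. Take the least one and put
\[
\zeta_{x,F}(m)=\bigl(F(a),x(\langle m,a\rangle)\bigr).
\]
Let $g_{s,F}(\langle m,a\rangle)=i$ if $(F(a),i)\in s(m)$, and let the value be $0$ if there is no such $i$.

If $\zeta_{x,F}(m)\in s(m)$, then $g_{s,F}$ and $x$ agree at some $\langle m,a\rangle$ with $F(a)\le s^*(m)$. This proves (1). For (2), let $h'(n)$ exceed the finitely many $\langle m,a\rangle$ with $m\in[n,h(n))$ and $F(a)\le s^*(m)$.
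\end{proof}

\begin{lemma}\label{sel}
$\bb(\Sel)\le\cov(\M)$, $\dd(\Sel)\ge\non(\M)$, and $\omega^\omega\preceq\Sel^+$.
\end{lemma}
\begin{proof}
For increasing $f$ let $\zeta_f(m)=(f(m),0)$. If $s$ answers $\zeta_f$, then $f(m)\le s^*(m)$ infinitely often. Hence $\bb(\Sel)\le\dd$ and $\dd(\Sel)\ge\bb$. If $(s,h)$ answers $\zeta_f$, then $f(n)\le\max_{m\in[n,h(n))}s^*(m)$ for almost all $n$. Hence $\omega^\omega\preceq\Sel^+$.

Let $Y\subseteq\omega^\omega$ have size less than $\bb(\Sel)$. Since $|Y|<\dd$, some increasing $F$ satisfies $F\not\le^*x^\dagger$ for all $x\in Y$. The challenges $\zeta_{x,F}$ have a common answer $s$, and then $g_{s,F}$ answers every $x\in Y$. Thus $\bb(\Sel)\le\bb(\Ed)$.

If $\mathcal S$ answers all challenges of $\Sel$, then $\{g_{s,F}:s\in\mathcal S,\ F\in\mathcal F\}$ answers all challenges of $\Ed$. Since $|\mathcal S|\ge\bb$, this gives $\dd(\Ed)\le\dd(\Sel)$. Now apply Theorem \ref{classical}(2).
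\end{proof}

For an interval partition $\Pi$, let $f_\Pi(n)$ be the least number such that $[n,f_\Pi(n))$ contains two intervals of $\Pi$. The next proof uses the device from \cite{Ba} of offering more intervals than can have been used earlier.

\begin{lemma}\label{offer}
Let $F$ be increasing. One can assign $x_{y,\Pi,F}\in\omega^\omega$ to each $(y,\Pi)$ with $F\not\le^*f_\Pi$, and a meager set $B_{g,h,F}$ to each $(g,h)$, so that $M(y,\Pi)\subseteq B_{g,h,F}$ whenever $(g,h)$ answers $x_{y,\Pi,F}$ in $\Ed^+$.
\end{lemma}
\begin{proof}
Put $j_0=0$, $j_{l+1}=F(j_l)$ and $J_l=[j_l,j_{l+1})$. Call $l$ \emph{good} if $J_l$ contains an interval of $\Pi$. If neither $l$ nor $l+1$ is good, then $J_l\cup J_{l+1}$ contains at most one interval of $\Pi$. In that case $f_\Pi(n)>j_{l+2}>F(n)$ for all $n\in J_l$. Since $F\not\le^*f_\Pi$, infinitely many $l$ are good.

An \emph{$m$-offer} consists of $m+1$ distinct indices $l$ and, for each of them, an element of $2^{J_l}$. For each $m$, identify the $m$-offers with natural numbers. Let $x_{y,\Pi,F}(m)$ consist of the first $m+1$ good indices $l$, with the strings $y\rest J_l$.

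Given $(g,h)$, recursively choose an index $l_m$ from the offer $g(m)$, different from the earlier choices. Let $z\in2^\omega$ agree on each $J_{l_m}$ with the string offered by $g(m)$. Since $l_m\to\infty$, there are $n_0<n_1<\cdots$ and an interval partition $\Pi'$ whose $i$th interval contains $J_{l_m}$ for all $m\in[n_i,h(n_i))$. Put $B_{g,h,F}=M(z,\Pi')$.

If $(g,h)$ answers $x_{y,\Pi,F}$, then almost every interval of $\Pi'$ contains an interval of $\Pi$ on which $z$ and $y$ agree. Therefore $M(y,\Pi)\subseteq M(z,\Pi')$.
\end{proof}

\begin{theorem}\label{meager}
$\Ed^+\preceq\M\preceq\Sel^+\times[\bb]^{<\add(\M)}$, where the last factor is ordered by inclusion.
\end{theorem}
\begin{proof}
For the first connection we use the meager ideal of $\omega^\omega$, which is homeomorphic to a co-countable subset of $2^\omega$. Send $x$ to the nonempty closed nowhere dense set
\[
Z_x=\{z\in\omega^\omega:\forall m\ z(m)\ne x(m)\}.
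\]
Suppose closed nowhere dense sets $A_j$ are given. For $p=(j,u)$ with $u\in\omega^{<\omega}$, and for $n\in\omega$, put $n'=\max\{n,|u|\}$. Choose $\sigma_{p,n}$, defined on a finite interval starting at $n'$, such that
\[
[u\cup v\cup\sigma_{p,n}]\cap A_j=\emptyset\qquad\text{for all }v\in\{0,1\}^{[|u|,n')}.
\]
This is possible because there are only finitely many $v$. Let $(g,h)$ be given by Lemma \ref{merge}.

If $Z_x\subseteq\bigcup_jA_j$, the Baire category theorem gives $p=(j,u)$ with $\emptyset\ne Z_x\cap[u]\subseteq A_j$. For each $n$, some $v$ as above does not meet $x$. Then $\sigma_{p,n}$ must meet $x$, since otherwise $[u\cup v\cup\sigma_{p,n}]$ would intersect $Z_x$. Hence $(g,h)$ answers $x$.

For the second connection, identify $\bb$ with $\mathcal F^2$. Given a meager set $A$, choose successively:
\begin{itemize}
\item $(y,\Pi)$ with $A\subseteq M(y,\Pi)$;
\item $F_1\in\mathcal F$ with $F_1\not\le^*f_\Pi$, and put $x=x_{y,\Pi,F_1}$;
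\item $F_2\in\mathcal F$ with $F_2\not\le^*x^\dagger$.
\end{itemize}
Send $A$ to $(\zeta_{x,F_2},\{(F_1,F_2)\})$. Send a response $((s,h),X)$ to
\[
\bigcup_{(F_1,F_2)\in X}B_{g_{s,F_2},\,h',\,F_1},
\]
where $h'$ is obtained from $s,h,F_2$ as in Lemma \ref{fit}. This set is meager because $|X|<\add(\M)$. By Lemmas \ref{fit} and \ref{offer}, these maps form a Tukey connection.
\end{proof}

\section{Infinitely equal reals from closed measure zero sets}

For Lebesgue measure, both covering problems can be identified exactly.

\begin{theorem}\label{lebesgue}
$(\E,\N)\equiv\Ed$ and $\E\equiv\Ed^+$, by Borel Tukey connections.
\end{theorem}

One direction holds for every Maharam submeasure.

\begin{lemma}\label{upper}
$(\E_\nu,\N_\nu)\preceq\Ed$ and $\E_\nu\preceq\Ed^+$.
\end{lemma}
\begin{proof}
Let $C^m_i$, $i\in\omega$, enumerate the clopen sets of submeasure at most $2^{-m}$. Given an increasing sequence of closed null sets $K_m$, let $x(m)$ be the least $i$ with $K_m\subseteq C^m_i$.

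If $g$ answers $x$, then $\bigcup_mK_m$ is contained in
\[
\bigcap_n\bigcup_{m>n}C^m_{g(m)}\in\N_\nu.
\]
If $(g,h)$ answers $x$, then it is contained in
\[
\bigcup_l\bigcap_{n\ge l}\ \bigcup_{m\in[n,h(n))}C^m_{g(m)}\in\E_\nu.\qedhere
\]
\end{proof}

\begin{lemma}\label{count}
There are closed $\mu$-null sets $K_x$, $x\in\omega^\omega$, with the following property. To each open set $U$ with $\mu(U)\le1/2$ one can assign sets $S_U(m)\subseteq\omega$ such that:
\begin{enumerate}
\item $|S_U(m)|\le2^{m+3}$;
\item if $\mu(U)\le2^{-n-1}$, then $S_U(m)=\emptyset$ for $m<n$;
\item if $U$ is clopen, then $S_U(m)=\emptyset$ for almost all $m$;
\item if $K_x\subseteq U$, then $x(m)\in S_U(m)$ for some $m$.
\end{enumerate}
Each $K_x$ is obtained by fixing some coordinates to be $0$.
\end{lemma}
\begin{proof}
Index the coordinates of $2^\omega$ by the nonempty elements of $\omega^{<\omega}$. Fix a bijection $\#:\omega^{<\omega}\to\omega$ with $|t|\le\#t$. Let
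\[
K_t=\{z:z(t')=0\text{ for all nonempty initial segments }t'\subseteq t\},
\]
so that $\mu(K_t)=2^{-|t|}$. Given $x$, define $t_0=\emptyset$ and $t_{j+1}=t_j\cat x(\#t_j)$, and put $K_x=\bigcap_jK_{t_j}$.

Let $P$ be the complement of $U$, and put $\rho(t)=2^{|t|}\mu(P\cap K_t)$. Call $t$ \emph{heavy} if $\rho(t)\ge2^{-|t|-1}$. For heavy $t$ put
\[
S_U(\#t)=\{v:t\cat v\text{ is not heavy}\},
\]
and for all other $t$ put $S_U(\#t)=\emptyset$.

The functions $z\mapsto(-1)^{z(t\cat v)}$, $v\in\omega$, are orthonormal for normalized measure on $K_t$. The inner product of the $v$th function with $1_P$ is $\rho(t\cat v)-\rho(t)$. Bessel's inequality gives
\[
\sum_v\bigl(\rho(t\cat v)-\rho(t)\bigr)^2\le\rho(t).
\]
If $v\in S_U(\#t)$, then $\rho(t\cat v)<\rho(t)/2$. So for heavy $t$ we have $|S_U(\#t)|\le4/\rho(t)\le2^{|t|+3}$, which proves (1).

If $\mu(U)\le2^{-n-1}$, every $t$ with $|t|\le n$ has $\rho(t)\ge1/2$ and is heavy. This gives (2). If $U$ does not depend on the coordinate $t\cat v$, then $\rho(t\cat v)=\rho(t)$. This gives (3).

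Finally, suppose $K_x\subseteq U$. By compactness some $t_j$ has $\rho(t_j)=0$. Since $t_0$ is heavy, there is $j$ such that $t_j$ is heavy and $t_{j+1}$ is not. Then $m=\#t_j$ satisfies (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
Partition $\omega$ into consecutive intervals $W_m$ with $|W_m|=(m+1)2^{m+3}$, and identify each $\omega^{W_m}$ with $\omega$. Put $\hat x(m)=x\rest W_m$.

For a set $S\subseteq\omega^{W_m}$ with $|S|\le|W_m|$, define $\sigma(m,S):W_m\to\omega$ by copying the $i$th member of $S$ at the $i$th point of $W_m$, and using $0$ elsewhere. If $\hat x(m)\in S$, then $\sigma(m,S)$ meets $x$. In both remaining connections we send $x$ to $K_{\hat x}$.

Given open sets $U_n$ with $\mu(U_n)\le2^{-n}$, let
\[
S(m)=\bigcup_{n\le m}S_{U_{n+1}}(m),\qquad g=\bigcup_m\sigma(m,S(m)).
\]
If $K_{\hat x}\subseteq\bigcap_nU_n$, then for each $n$ there is $m\ge n$ with $\hat x(m)\in S(m)$. So $g$ answers $x$, and $\Ed\preceq(\E,\N)$.

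Now suppose closed null sets $L_j$ are given. For $p=(j,Q)$, with $Q$ a finite set of coordinates, let $L^p$ consist of the points that agree outside $Q$ with some point of $L_j$. This set is closed and null. For each $n$ choose a clopen $U\supseteq L^p$ with $\mu(U)\le2^{-n-1}$, and put
\[
\sigma_{p,n}=\bigcup\{\sigma(m,S_U(m)):S_U(m)\ne\emptyset\}.
\]
By (2) and (3), this is a finite function with domain in $[n,\infty)$. Let $(g,h)$ be given by Lemma \ref{merge}.

If $K_{\hat x}\subseteq\bigcup_jL_j$, some $L_j$ contains a nonempty relatively open subset of $K_{\hat x}$. Since $K_{\hat x}$ is a product set, it follows that $K_{\hat x}\subseteq L^p$ for some $p$. By (4), each $\sigma_{p,n}$ then meets $x$. Thus $\Ed^+\preceq\E$.

Making every choice the first possible one in a fixed enumeration shows that all these maps are Borel, as are those of Lemma \ref{upper}.
\end{proof}

\begin{corollary}
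Let $V\subseteq W$ be transitive models of ZFC. The union of the closed null sets coded in $V$ is null in $W$ if and only if some $g\in W$ is infinitely often equal to every $x\in\omega^\omega\cap V$. In particular, this union can become null in a proper forcing extension with no Cohen real.
\end{corollary}
\begin{proof}
Apply the two connections between $(\E,\N)$ and $\Ed$ inside $W$. Their challenge maps send objects coded in $V$ to objects coded in $V$. The last assertion follows from Zapletal's theorem \cite{Za} that there is a proper forcing which adds such a $g$ and adds no Cohen real.
\end{proof}

\section{Maharam submeasures}

We now prove the main result.

\begin{theorem}\label{main}
Let $\nu$ be a Maharam submeasure on $2^\omega$ which is nonzero and vanishes on points. Then:
\begin{enumerate}
\item $\add(\E_\nu,\N_\nu)=\cov(\M)$ and $\cof(\E_\nu,\N_\nu)=\non(\M)$;
\item $\add(\E_\nu)=\add(\M)$ and $\cof(\E_\nu)=\cof(\M)$;
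\item $\E_\nu\preceq\M\preceq\E_\nu\times[\bb]^{<\add(\M)}$;
\item if $\bb\le\cov(\M)$, then $\E_\nu\equiv\M$.
\end{enumerate}
\end{theorem}

Everything will follow from the two connections
\begin{equation}\label{lower}
\Sel\preceq(\E_\nu,\N_\nu),\qquad\Sel^+\preceq\E_\nu.
\end{equation}
For a Borel set $B$ put
\[
\varepsilon(B)=\inf_{N\ge1}\ \sup\Bigl\{\min_{i<N}\nu(B_i):B_0,\dots,B_{N-1}\subseteq B\text{ disjoint Borel sets}\Bigr\}.
\]
This function is monotone. We prove \eqref{lower} in two cases, according to whether $\varepsilon$ vanishes on some non-null closed set.

\begin{lemma}\label{case1}
If $\varepsilon(K)=0$ for some non-null closed $K$, then \eqref{lower} holds.
\end{lemma}
\begin{proof}
Apply Theorem \ref{KR} to the Borel subsets of $K$. The resulting $\lambda$ is countably additive and has the same null sets as $\nu$ on $K$. Normalize it to an atomless probability measure, and let $X$ be its support.

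Let $\pi:X\to[0,1]$ be the distribution function of $\lambda$ for the lexicographic order, and let $\beta:2^\omega\to[0,1]$ be that of $\mu$. Both are continuous surjections carrying the given measure to Lebesgue measure, and both are one-to-one off a countable set. Consequently the maps
\[
A\mapsto\pi^{-1}[\beta[A]],\qquad B\mapsto\beta^{-1}[\pi[B\cap X]]
\]
preserve closed sets, null sets and countable unions. Moreover, $\pi^{-1}[\beta[A]]\subseteq B$ implies $A\subseteq\beta^{-1}[\pi[B\cap X]]$. So $(\E,\N)\preceq(\E_\nu,\N_\nu)$ and $\E\preceq\E_\nu$. Now use Theorem \ref{lebesgue}, together with $\Sel\preceq\Ed$ and $\Sel^+\preceq\Ed^+$.
\end{proof}

In the other case we cannot transfer the construction of Section 3. We use instead the abundance of disjoint large sets.

\begin{lemma}\label{case2}
If $\varepsilon(K)>0$ for every non-null closed $K$, then \eqref{lower} holds.
\end{lemma}
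\begin{proof}
Let $X$ be the complement of the union of all null open sets. We work inside $X$, where every nonempty open set is non-null. Enumerate the clopen subsets of $X$ as $C_0=X,C_1,\dots$, and fix a bijection $\#:\Delta^{<\omega}\to\omega$.

\medskip\noindent\emph{The closed sets.}
We define nonempty clopen sets $K_t$ for $t\in\Delta^{<\omega}$, beginning with $K_\emptyset=X$. Suppose $K_t$ is defined and $k\in\omega$.

There are arbitrarily large finite disjoint families of clopen sets $D\subseteq K_t$ with $\nu(D)>\varepsilon(K_t)/2$. To see this, take Borel sets with this property, shrink them to closed sets, and separate these by clopen sets.

For a fixed $l$, at most one member $D$ of a disjoint family can satisfy
\[
\nu\bigl((C_l\cap K_t)\setminus D\bigr)<\tfrac12\nu(C_l\cap K_t),
\]
since two such differences would cover $C_l\cap K_t$. Discard these members for all $l\le\#t+k$. If the family was large enough, $k+1$ members $D_{t,k,0},\dots,D_{t,k,k}$ remain. Put $K_{t\cat(k,i)}=K_t\setminus D_{t,k,i}$. Then
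\begin{equation}\label{half}
\nu(C_l\cap K_{t\cat(k,i)})\ge\tfrac12\nu(C_l\cap K_t)\qquad(l\le\#t+k).
\end{equation}
Taking $l=0$ shows that the new sets are nonempty.

For $\zeta\in\Delta^\omega$ define $t_0=\emptyset$ and $t_{j+1}=t_j\cat\zeta(\#t_j)$, and put $K_\zeta=\bigcap_jK_{t_j}$. The sets $K_{t_j}\setminus K_{t_{j+1}}$ are disjoint, so their submeasures tend to $0$. Hence $\varepsilon(K_{t_j})\to0$ and $\varepsilon(K_\zeta)=0$. By hypothesis, $K_\zeta$ is null.

\medskip\noindent\emph{The selectors.}
For a closed set $P\subseteq X$ put
\[
s_P(\#t)=\{(k,i):\nu(P\cap K_t)>0\text{ and }\nu(P\cap K_{t\cat(k,i)})=0\}.
\]
For each $k$ there is at most one such $i$, because $K_t=K_{t\cat(k,i)}\cup K_{t\cat(k,i')}$ when $i\ne i'$.

To see that this set is finite, suppose $\eta=\nu(P\cap K_t)>0$. Choose $l$ with $P\cap K_t\subseteq C_l\subseteq K_t$ and $\nu(C_l\setminus P)<\eta/2$. For $k\ge l$, inequality \eqref{half} gives
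\[
\nu(P\cap K_{t\cat(k,i)})\ge\eta/2-\nu(C_l\setminus P)>0.
\]
So $s_P$ is a sequence of selectors. If $P=C_l$ is clopen, \eqref{half} also shows that $s_P(m)=\emptyset$ for $m\ge l$.

Suppose $P$ is non-null and disjoint from $K_\zeta$. By compactness there is a least $j$ with $\nu(P\cap K_{t_j})=0$. Then $j>0$, and
\begin{equation}\label{hit}
\zeta(m)\in s_P(m)\quad\text{for }m=\#t_{j-1}.
\end{equation}

\medskip\noindent\emph{The first connection.}
Send $\zeta$ to the union of the sets $K_{\zeta'}$ over all finite modifications $\zeta'$ of $\zeta$. Send a null set $G$ to $s_P$, where $P\subseteq X$ is a non-null closed set disjoint from $G$.

If the image of $\zeta$ is contained in $G$, then by \eqref{hit} every such $\zeta'$ has $\zeta'(m)\in s_P(m)$ for some $m$. Selectors are finite, so this forces $\zeta(m)\in s_P(m)$ for infinitely many $m$. Thus $\Sel\preceq(\E_\nu,\N_\nu)$.

\medskip\noindent\emph{The second connection.}
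Send $\zeta$ to $K_\zeta$, and suppose closed null sets $L_j$ are given. Fix $p=(j,C)$, with $C\subseteq X$ nonempty and clopen, and fix $n\in\omega$.

Let $T$ consist of $\emptyset$ and of all $t\cat(k,i)$ with $\#t<n$ and $C\cap K_{t\cat(k,i)}\ne\emptyset$. We claim that
\[
\delta=\inf_{t\in T}\nu(C\cap K_t)>0.
\]
Indeed, there are finitely many $t$ with $\#t<n$. For each of them, \eqref{half} applies to $C$ for all but finitely many successors. Each of the remaining members of $T$ contributes a positive value.

Choose a clopen $U\supseteq L_j\cap X$ with $\nu(U)<\delta$, and put $P=C\setminus U$. Then $P\cap K_t$ is non-null for all $t\in T$. Let $\sigma_{p,n}$ be the restriction of $s_P$ to the finite set $\{m\ge n:s_P(m)\ne\emptyset\}$. Apply Lemma \ref{merge} to obtain $(s,h)$.

Suppose $K_\zeta\subseteq\bigcup_jL_j$. By the Baire category theorem there is $p=(j,C)$ with $\emptyset\ne C\cap K_\zeta\subseteq L_j$. For each $n$, the corresponding $P$ is non-null and disjoint from $K_\zeta$. Consider the first node $t$ on the branch of $\zeta$ for which $P\cap K_t$ is null. It is not in $T$, although $C\cap K_t\ne\emptyset$. So its predecessor has number at least $n$. By \eqref{hit}, $\zeta(m)\in\sigma_{p,n}(m)$ for some $m$. As this holds for every $n$, the pair $(s,h)$ answers $\zeta$.
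\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{upper}, \ref{case1} and \ref{case2},
\[
\Sel\preceq(\E_\nu,\N_\nu)\preceq\Ed,\qquad\Sel^+\preceq\E_\nu\preceq\Ed^+.
\]
Part (1) follows from Lemma \ref{sel} and Theorem \ref{classical}(2). Part (3) follows from Theorem \ref{meager}.

By Lemma \ref{sel} we have $\omega^\omega\preceq\E_\nu$. Combining this with (1) and (3) gives
\begin{gather*}
\add(\M)\le\add(\E_\nu)\le\min\{\bb,\cov(\M)\},\\
\max\{\dd,\non(\M)\}\le\cof(\E_\nu)\le\cof(\M).
\end{gather*}
So (2) follows from Theorem \ref{classical}(1).

Finally, assume $\bb\le\cov(\M)$, so that $\add(\M)=\bb$. Fix a $\le^*$-increasing unbounded sequence $\langle f_\alpha:\alpha<\bb\rangle$. The maps $Y\mapsto f_{\sup Y}$ and $g\mapsto\{\alpha:f_\alpha\le^*g\}$ show that $[\bb]^{<\bb}\preceq\omega^\omega$. Hence, by (3),
\[
\M\preceq\E_\nu\times\E_\nu\preceq\E_\nu.\qedhere
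\]
\end{proof}

The hypothesis of (4) holds whenever $\bb=\aleph_1$, and whenever $\non(\M)\le\cov(\M)$. It therefore holds in the Cohen, random, Sacks, Miller and Hechler models.

One consequence of Tukey equivalence needs no hypothesis. Say that a system has \emph{calibre} $\kappa$ if every $\kappa$-sequence of challenges has a subsequence of length $\kappa$ with a common answer. The additivity of an ideal is the least regular cardinal that is not a calibre, so the next result extends the equality of additivities.

\begin{corollary}
For every regular cardinal $\kappa$, the ideal $\E_\nu$ has calibre $\kappa$ if and only if $\M$ does.
\end{corollary}
\begin{proof}
Calibres pass downward along $\preceq$, which gives one implication. Suppose $\E_\nu$ has calibre $\kappa$. Then so do $\omega^\omega$ and $\Sel^+$. Given sets $M(y_\alpha,\Pi_\alpha)$ for $\alpha<\kappa$, pass three times to a subsequence of length $\kappa$.

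First arrange that one increasing $F_1$ eventually exceeds each $f_{\Pi_\alpha}$, and put $x_\alpha=x_{y_\alpha,\Pi_\alpha,F_1}$. Next arrange that one increasing $F_2$ eventually exceeds each $x_\alpha^\dagger$. Finally arrange that the challenges $\zeta_{x_\alpha,F_2}$ have a common answer in $\Sel^+$. Lemmas \ref{fit} and \ref{offer} now give one meager set containing all the remaining sets.
\end{proof}

\section{Definability of the connections}

The proof of Theorem \ref{main}(4) uses a well-ordered unbounded family. No Borel construction can replace it, under any hypothesis on cardinal invariants.

\begin{theorem}\label{notborel}
There is no Tukey connection $(\varphi,\psi)$ witnessing $\M\preceq\E_\nu$ in which $\psi$ is Borel, even if $\varphi$ is arbitrary.
\end{theorem}
\begin{proof}
The connections $\E_\nu\preceq\Ed^+\preceq\E$ have Borel response maps, so we may assume $\nu=\mu$. Suppose $(\varphi,\psi)$ exists.

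Let $Z$ be the space of sequences $C=\langle C_n:n\in\omega\rangle$ of clopen sets with $\mu(C_n)\le2^{-n}$. Each $C$ determines a code for
\[
H(C)=\bigcup_l\bigcap_{n\ge l}C_n.
\]
Let $\langle A_m(C):m\in\omega\rangle$ be the image of this code under $\psi$. The compact nowhere dense sets $A_m(C)$ are Borel functions of $C$.

Give $Z$ the topology with basic open sets
\[
[s,K]=\{C\supseteq s:K\subseteq C_n\text{ for all }n\ge|s|\},
\]
where $s$ is an initial segment of a member of $Z$ and $K$ is compact and null. These sets are nonempty, and the topology refines the product topology. A decreasing sequence of basic sets with $|s|\to\infty$ has a common point. So $Z$ is a Baire space, and the original Borel sets have the Baire property. Category in $Z$ will refer to this topology.

For compact null $K$, the set of $C$ with $K\subseteq C_n$ for almost all $n$ is open and dense. Hence each member of $\E$ is contained in $H(C)$ for comeager many $C$.

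For $p=(s,m)$, let $\mathcal D_p$ consist of the compact nowhere dense sets $D$ for which there is a compact null $K$ such that
\[
D\subseteq A_m(C)\quad\text{for comeager many }C\in[s,K].
\]
There are countably many $p$, and each $\mathcal D_p$ is closed under compact subsets.

\medskip\noindent\emph{Claim 1.} If $D$ is nonempty, compact and nowhere dense, then $\emptyset\ne D\cap[u]\in\mathcal D_p$ for some $u\in2^{<\omega}$ and some $p$.

For comeager many $C$ we have $\varphi(D)\subseteq H(C)$, and so $D\subseteq\bigcup_mA_m(C)$. For each such $C$, the Baire category theorem gives $m,u$ with $\emptyset\ne D\cap[u]\subseteq A_m(C)$. One pair $(m,u)$ works on a nonmeager Borel set of $C$, and that set is comeager in some $[s,K]$. This proves the claim.

\medskip\noindent\emph{Claim 2.} There are $p$ and $u$ such that every compact nowhere dense subset of $[u]$ belongs to $\mathcal D_p$.

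Otherwise, for all $p,u$ choose a compact nowhere dense $D_{p,u}\subseteq[u]$ outside $\mathcal D_p$. We construct increasing compact nowhere dense sets $D_k$ and increasing clopen sets $O_k$ with $D_k\cap O_k=\emptyset$. Begin with a singleton $D_0$ and with $O_0=\emptyset$. List all pairs $(p,u)$, each infinitely often.

At step $k$, consider the $k$th pair $(p,u)$. If $[u]$ intersects $D_k$, choose $[v]\subseteq[u]\setminus O_k$ and put $D_{k+1}=D_k\cup D_{p,v}$. Otherwise put $D_{k+1}=D_k$. Then obtain $O_{k+1}$ by adding to $O_k$ a nonempty clopen subset of $[u]\setminus D_{k+1}$.

The closure $D$ of $\bigcup_kD_k$ misses the dense open set $\bigcup_kO_k$, so it is nowhere dense. If $[u]$ intersects $D$, it intersects $D_k$ for all large $k$. Then, for every $p$, the set $D\cap[u]$ contains a compact set outside $\mathcal D_p$. This contradicts Claim 1.

\medskip
Take $p=(s,m)$ and $u$ from Claim 2. For each compact nowhere dense $D\subseteq[u]$, choose $K_D$ witnessing $D\in\mathcal D_p$. Given a compact null $K$, let
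\[
Y=\bigcup\{D:K_D\subseteq K\}.
\]
Countably many of these sets $D$ have union dense in $Y$. For each of them, $[s,K]$ is an open subset of $[s,K_D]$. So there is a single $C\in[s,K]$ such that $A_m(C)$ contains them all. Therefore $\overline Y$ is nowhere dense.

The maps $D\mapsto K_D$ and $K\mapsto\overline Y$ thus reduce the compact nowhere dense subsets of $[u]$ to the compact null sets. This contradicts Theorem \ref{ST}.
\end{proof}

It remains open whether ZFC proves $\M\preceq\E$. By Theorem \ref{main}, a model in which this fails must satisfy both $\cov(\M)<\bb$ and $[\bb]^{<\cov(\M)}\not\preceq\E$.

\begin{thebibliography}{BBNN}
\bibitem[Ba]{Ba} T. Bartoszy\'nski, Combinatorial aspects of measure and category, Fund. Math. 127 (1987), 225--239.
\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
\bibitem[BS]{BS} T. Bartoszy\'nski and S. Shelah, Closed measure zero sets, Ann. Pure Appl. Logic 58 (1992), 93--110.
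\bibitem[BBNN]{BBNN} J. Brendle, A. Brooke-Taylor, K. M. Ng and A. Nies, An analogy between cardinal characteristics and highness properties of oracles, arXiv:1404.2839.
\bibitem[CMR]{CMR} M. A. Cardona, D. A. Mej\'ia and I. E. Rivera-Madrid, Uniformity numbers of the null-additive and meager-additive ideals, arXiv:2401.15364.
\bibitem[Fr]{Fr} D. H. Fremlin, The partially ordered sets of measure theory and Tukey's ordering, Note Mat. 11 (1991), 177--214.
\bibitem[GM]{GM} N. Greenberg and J. S. Miller, Lowness for Kurtz randomness, J. Symbolic Logic 74 (2009), 665--678.
\bibitem[HMM]{HMM} M. Hru\v s\'ak, D. Meza-Alc\'antara and H. Minami, Pair-splitting, pair-reaping and cardinal invariants of $F_\sigma$ ideals, J. Symbolic Logic 75 (2010), 661--677.
\bibitem[KR]{KR} N. J. Kalton and J. W. Roberts, Uniformly exhaustive submeasures and nearly additive set functions, Trans. Amer. Math. Soc. 278 (1983), 803--816.
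\bibitem[Mi]{Mi} A. W. Miller, Some properties of measure and category, Trans. Amer. Math. Soc. 266 (1981), 93--114.
\bibitem[Pa]{Pa} J. Pawlikowski, A characterization of strong measure zero sets, Israel J. Math. 93 (1996), 171--183.
\bibitem[ST]{ST} S. Solecki and S. Todorcevic, Avoiding families and Tukey functions on the nowhere-dense ideal, J. Inst. Math. Jussieu 10 (2011), 405--435.
\bibitem[Ta]{Ta} M. Talagrand, Maharam's problem, Ann. of Math. 168 (2008), 981--1009.
\bibitem[Za]{Za} J. Zapletal, Dimension theory and forcing, Topology Appl. 167 (2014), 31--35.
\end{thebibliography}
\end{document}
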